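\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tp}{\tilde\partial}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Spin precession and the Stern--Gerlach force for solitary waves of nonlinear Dirac and Klein--Gordon equations}
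\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In mechanics a relativistic particle with spin is governed by the Lorentz equation and the Bargmann--Michel--Telegdi (BMT) equation, in which the mass and the gyromagnetic factor are prescribed. We derive these laws from nonlinear Dirac and Klein--Gordon equations in a fixed analytic electromagnetic field. For any nondegenerate axially symmetric solitary wave of small width $\eps$, stable or not, we construct exact solutions which follow a given Lorentz trajectory for any given finite time. Their inertial mass equals their rest energy, their spin obeys the BMT equation, and the first correction to the trajectory is the covariant Stern--Gerlach force. We verify all the assumptions for solitary waves of the three-dimensional cubic Soler model with frequency close to the mass. These waves have spin one half per unit charge, and their gyromagnetic factor tends to $2$ in the nonrelativistic limit.
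\end{abstract}

\section{Introduction}

The aim of this paper is to obtain the laws of motion of a relativistic particle with spin from a nonlinear field equation. The problem goes back to Einstein's view that a particle is a concentration of a field, whose motion should follow from the field equations alone; see the discussion in \cite{BF}. A solution has two parts. One must show that waves which stay concentrated in a given external field exist. One must also find the laws obeyed by their position and by their internal angular momentum.

Let us recall these laws, with the speed of light equal to $1$. The four-velocity $\mathsf u=\dot z$ of a particle with rest mass $M$ and charge $Q$ in an electromagnetic field $F$ satisfies the Lorentz equation
\begin{equation}\label{Lor}
M\dot{\mathsf u}=QF\mathsf u,
\end{equation}
where the dot is the derivative in proper time. If the particle has spin $S$ and magnetic moment $\mu=gQS/(2M)$, the direction $\mathsf n$ of the spin satisfies the equation of Thomas \cite{Thomas} and Bargmann, Michel and Telegdi \cite{BMT},
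\begin{equation}\label{BMT}
\dot{\mathsf n}=\frac QM\Big[\frac g2\,F\mathsf n+\Big(1-\frac g2\Big)F(\mathsf u,\mathsf n)\,\mathsf u\Big].
\end{equation}
In a nonuniform field the magnetic moment also feels the Stern--Gerlach force, whose covariant form is due to Frenkel \cite{Frenkel}.

We consider the nonlinear Klein--Gordon (KG) equation and the nonlinear Dirac equation of Soler type \cite{Soler}:
\begin{align}
\mathcal D_\mu\mathcal D^\mu\psi+W'(|\psi|^2)\psi&=0,&&\psi\in\C,\label{KG}\\
\ii\gamma^\mu\mathcal D_\mu\psi-W'(\bar\psi\psi)\psi&=0,&&\psi\in\C^4.\label{D}
\end{align}
Here $\mathcal D_\mu=\eps\partial_\mu+\ii A_\mu$, and the external potential $A$ does not depend on $\eps$. The small parameter $\eps$ is the ratio of the width of a solitary wave to the scale of the external field.

Babin and Figotin \cite{BF} studied (\ref{KG}) in an electric field. They proved that \emph{if} solutions concentrate at a trajectory, then the trajectory obeys (\ref{Lor}) with the mass given by Einstein's formula. Their accelerating examples are rectilinear, and the potential in them is adjusted to the solution. Long and Stuart \cite{LS} proved the Lorentz law for stable radial solitary waves of the KG--Maxwell system with weak coupling. Miao, Yang and Yu \cite{MYY} treated arbitrary finite times for motion parallel to a constant magnetic field. Related results concern geodesic motion \cite{Stuart,Yang} and the nonlinear Schr\"odinger equation \cite{FGJS}. These proofs rest on the coercivity of a conserved functional near a stable ground state. Such a state has no spin, and the energy of the Dirac field is not coercive at all.

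Equation (\ref{BMT}) has been derived in other settings. With $g=2$ it is the semiclassical limit of the linear Dirac equation \cite{RK,BK,Spohn}, which has no localized rest states. Spin precession is also known for the non-covariant model of a rigid rotating charge \cite{IKS}. Gralla, Harte and Wald \cite{GHW} derived the spin and dipole terms for a general small body, assuming that a suitable family of solutions exists. We do not know an earlier proof of (\ref{BMT}) for solitary waves, or of (\ref{Lor}) for solitary waves of (\ref{D}) in three dimensions.

Our main result, Theorem \ref{Tmain}, can be stated briefly as follows. \emph{Take a nondegenerate solitary wave of (\ref{KG}) or (\ref{D}), and let $M,Q,S,\mu$ be its energy, charge, angular momentum and magnetic moment at rest. For every solution of (\ref{Lor}), (\ref{BMT}) along which $F$ is analytic, and for every finite time interval, the field equation has exact solutions in which this wave moves along the given trajectory and its axis points in the direction $\mathsf n$, up to errors $O(\eps)$. The correction of order $\eps$ to the equation of motion is Frenkel's force.} No stability of any kind is assumed.

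The proof has three steps. First we write the equation in a frame attached to an unknown worldline, and treat the acceleration and the angular velocity of the frame as Lagrange multipliers. The solvability conditions at first order are exactly (\ref{Lor}) and (\ref{BMT}). Next we use analyticity to iterate about $1/\eps$ times, in the manner of Neishtadt \cite{Neishtadt} and Nenciu \cite{Nenciu}, which leaves an error $\ee^{-c/\eps}$. Finally we show that the linearized operator has an inverse which loses only a factor $\ee^{\delta/\eps}$ with arbitrarily small $\delta$, whatever the spectrum of the solitary wave may be. This inverse need not be causal: growing modes are in effect integrated backwards in time. Exponentially small errors were used to overcome instability by C\^ote and Le Coz \cite{CL}, in a construction of fast multi-solitons. Correcting a formal solution along a worldline in weighted spaces is also the plan of Hintz's gluing of small black holes \cite{Hintz}.

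The result has the following limits. As in \cite{BF}, the field generated by the wave itself is omitted. We take $W$ to be a polynomial, which excludes the logarithmic nonlinearity of \cite{BF}. We construct particular solutions and make no claim about all nearby initial data, since the wave may be unstable. Nondegeneracy is verified for the examples in Section \ref{Sex}; for spinning scalar waves it remains a hypothesis.

Section \ref{Sbasic} describes the rest states. In Section \ref{Sdyn} we state the main theorem and derive the first-order equations. Section \ref{Sapp} constructs the approximate solutions, and Section \ref{Slin} inverts the linearized operator. The proof is completed in Section \ref{Sproof}, and Section \ref{Sex} contains the examples.

\section{Basic properties of the field equations}\label{Sbasic}

\subsection{Lagrangians and notation}

Points of Minkowski space are $X=(t,x)$, and the signature is $(+,-,-,-)$. The potential $A$ is real, smooth, and bounded together with each of its derivatives. We set $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, $F(X,Y)=F_{\mu\nu}X^\mu Y^\nu$ and $(FY)^\mu=F^\mu{}_\nu Y^\nu$. We use the standard Dirac matrices $\beta=\gamma^0$, $\alpha^k=\beta\gamma^k$, $\Sigma=\operatorname{diag}(\bsig,\bsig)$, and $\bar\psi=\psi^\dagger\beta$. For the KG equation we put $\Sigma=0$. The angular momentum operator is $\mathsf J=-\ii\,y\times\nabla+\Sigma/2$, and $\hat e_1,\hat e_2,\hat e_3$ is the standard basis of $\R^3$.

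Let $d$ be the order of the equation, so $d=2$ for (\ref{KG}) and $d=1$ for (\ref{D}). The function $W$ is a real polynomial with $W(0)=0$ and $W'(0)=m^d$, $m>0$. The Lagrangian densities are
\begin{equation}\label{Lag}
(\mathcal D_\mu\psi)^*\,\mathcal D^\mu\psi-W(|\psi|^2)\qquad\text{and}\qquad
\re(\ii\bar\psi\gamma^\mu\mathcal D_\mu\psi)-W(\bar\psi\psi).
\end{equation}
We regard the values of $\psi$ as real vectors, so that multiplication by $\ii$ is a real matrix. Gradients and adjoints refer to $\langle u,v\rangle=\re\int u^\dagger v$. When holomorphic functions or Fourier transforms are needed, we complexify this real space. Throughout, $\chi$ is a smooth radial function on $\R^3$ with $0\le\chi\le1$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$.

\subsection{Rest states and their characteristics}

Let $\eps=1$ and $A=0$. The charge, current and energy densities of a field $\ee^{-\ii\omega t}u(y)$ are
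\[
\begin{array}{llll}
\text{KG:}&\rho=2\omega|u|^2,&\mathbf I=2\im(u^*\nabla u),&\mathcal H=\omega^2|u|^2+|\nabla u|^2+W(|u|^2),\\[2pt]
\text{Dirac:}&\rho=|u|^2,&\mathbf I=u^\dagger\alpha u,&\mathcal H=\re(-\ii u^\dagger\alpha\cdot\nabla u)+W(\bar uu).
\end{array}
\]
Its charge, energy and magnetic moment are
\[
Q[u]=\int\rho\,\dd y,\qquad M[u]=\int\mathcal H\,\dd y,\qquad \bmu[u]=\frac12\int y\times\mathbf I\,\dd y.
\]
Its angular momentum $\mathbf S[u]$ is $2\omega\langle u,\mathsf Ju\rangle$ for (\ref{KG}) and $\langle u,\mathsf Ju\rangle$ for (\ref{D}). Put $\mathcal S_\omega[u]=\omega Q[u]-M[u]$. In both cases $\partial_\omega\mathcal S_\omega[u]=Q[u]$.

A \emph{rest state} is a critical point $\phi\ne0$ of $\mathcal S_\omega$, where $0<\omega<m$, such that $\phi$ and each of its derivatives are $O(\ee^{-\sigma_0|y|})$ for some $\sigma_0>0$. Then $\ee^{-\ii\omega t}\phi$ solves the field equation. We write $Q,M,\mathbf S,\bmu$ for the values of the functionals at $\phi$; note that $Q>0$. The Hessian $\mathsf H$ of $\mathcal S_\omega$ at $\phi$ is a self-adjoint elliptic operator of order $d$. It is Fredholm because $\omega<m$.

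\begin{definition}[nondegenerate rest state]\label{Dnd}
A rest state is \emph{nondegenerate} if the following conditions hold.
\begin{enumerate}
\item[(i)] It is axially symmetric, $\mathsf J_3\phi=j\phi$, and it is radial if $j=0$. It has a definite parity: $\phi(-y)=\pm\phi(y)$ for (\ref{KG}), and $\beta\phi(-y)=\pm\phi(y)$ for (\ref{D}).
\item[(ii)] The kernel of $\mathsf H$ is the real span of the symmetry modes $\ii\phi$, $\partial_k\phi$ $(k=1,2,3)$, $\ii\mathsf J_1\phi$, $\ii\mathsf J_2\phi$.
\item[(iii)] $M\ne0$ and $Q'\ne0$. Here $Q'=\partial_\omega Q[\phi]+\langle\grad Q[\phi],\phi'\rangle$, and $\phi'\perp\ker\mathsf H$ solves $\mathsf H\phi'=-\grad Q[\phi]$.
\end{enumerate}
\end{definition}

The function $\phi'$ exists by (ii), because $Q[u]$ is invariant under the symmetries. The number $Q'$ is the derivative $\dd Q/\dd\omega$ along any differentiable family of rest states through $\phi$. By (i), the densities $\rho$ and $\mathcal H$ of $\phi$ are even, $\mathbf I$ is odd, and the total momentum is zero. Moreover
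\[
\mathbf S=S\hat e_3,\qquad S=jQ,\qquad\bmu=\mu\hat e_3 .
\]
For $j\neq0$ we define the \emph{gyromagnetic factor}
\begin{equation}\label{gfac}
g=\frac{2M\mu}{QS}.
\end{equation}
For $j=0$ we have $S=\mu=0$ and we put $g=0$; the vector $\mathsf n$ then has no physical meaning.

\section{Relativistic dynamics of localized solutions}\label{Sdyn}

\subsection{Moving frames and the main theorem}

A \emph{moving frame} $\Gamma=(z,e_0,\dots,e_3)$ consists of a worldline $z(\tau)$, parametrized by proper time, and an oriented and time-oriented orthonormal basis $e_\mu(\tau)$ with $e_0=\dot z$. Its acceleration $a(\tau)\in\R^3$ and angular velocity $\Omega(\tau)\in\R^3$ are defined by
\begin{equation}\label{frame}
\dot z=e_0,\qquad\dot e_0=a^ke_k,\qquad\dot e_i=a^ie_0+(\Omega\times\hat e_i)^ke_k .
\end{equation}
The electric and magnetic fields in the frame, evaluated at $z$, are
\[
E^k=F(e_0,e_k),\qquad B=-\big(F(e_2,e_3),F(e_3,e_1),F(e_1,e_2)\big).
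\]
Thus $Fe_0=E^ke_k$ and $Fe_3=E^3e_0+(\hat e_3\times B)^ke_k$. It follows that, if
\begin{equation}\label{law}
a=\frac QM\,E,\qquad\Omega=-\frac{gQ}{2M}\,(B^1,B^2,0),
\end{equation}
then $\mathsf u=e_0$ and $\mathsf n=e_3$ solve (\ref{Lor}) and (\ref{BMT}). Every solution of (\ref{Lor}), (\ref{BMT}) with orthonormal initial vectors arises in this way.

In the Dirac case let $\Lambda(\tau)$ be a continuous spinor lift of the frame, $\Lambda^{-1}\gamma^\mu\Lambda=e^\mu_\nu\gamma^\nu$. It satisfies $\Lambda^{-1}\dot\Lambda=\frac12a\cdot\alpha-\frac\ii2\Omega\cdot\Sigma$. In the KG case let $\Lambda=1$.

\begin{theorem}[motion of a solitary wave with spin]\label{Tmain}
Let $\phi$ be a nondegenerate rest state of (\ref{KG}) or (\ref{D}). Let $\Gamma^0$ solve (\ref{frame}), (\ref{law}), with its worldline crossing $t=0$ at $\tau=0$, and let $F$ be real analytic in a neighborhood of this worldline. Fix $T>0$ and an integer $k\ge5$, and put $I=[-T-3,T+3]$. There are $r,c,C>0$ such that for every sufficiently small $\eps$ there exist a moving frame $\Gamma_\eps$ on $I$ with $\Gamma_\eps(0)=\Gamma^0(0)$, a real phase $\theta_\eps$, and an exact solution $\psi_\eps$ of the field equation on $[-T,T]\times\R^3$, with the following properties.
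\begin{enumerate}
\item[(i)] \emph{Shape.} We have $\|\psi_\eps-\Psi_\eps\|_{H^k([-T,T]\times\R^3)}\le C\ee^{-c/\eps}$, where, in the frame $\Gamma_\eps$,
\begin{equation}\label{Psi}
\Psi_\eps\big(z(\tau)+\eps y^ie_i(\tau)\big)=\chi(\eps y/r)\,\ee^{-\ii\theta_\eps}\Lambda(\tau)\big(\phi(y)+\eps w_\eps(\tau,y)\big)
\end{equation}
for $|\eps y|\le2r$, and $\Psi_\eps=0$ elsewhere. The function $w_\eps$ and its derivatives of order at most $k$ are bounded by $C\ee^{-c|y|}$.
\item[(ii)] \emph{Lorentz force and spin precession.} We have $|\Gamma_\eps-\Gamma^0|\le C\eps$ on $I$. Thus the center of the wave obeys (\ref{Lor}), and its axis obeys (\ref{BMT}) with $g$ given by (\ref{gfac}), up to $O(\eps)$.
\item[(iii)] \emph{Stern--Gerlach force.} In the frame $\Gamma_\eps$ put
\[
p=(M-\eps\,\bmu\cdot B)\,e_0+\eps\Big(\bmu\times E-\frac QM\,\mathbf S\times E\Big)^ie_i .
\]
Then, uniformly for $|\tau|\le T+1$,
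\begin{equation}\label{SG}
\dot p^{\,\nu}=Q(Fe_0)^\nu-\eps\,\partial^\nu(\bmu\cdot B)+O(\eps^2),
\end{equation}
where the derivative in $\partial^\nu(\bmu\cdot B)=-\mu\,(\partial^\nu F)(e_1,e_2)$ acts only on $F$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{Sproof}. Let $x^0(t)$ be the spatial position on the worldline of $\Gamma^0$ at time $t$, and let $\gamma(t)$ be its Lorentz factor.

\begin{corollary}[Einstein's formula and concentration]\label{Cein}
For $|t|\le T$ the energy and charge densities of $\psi_\eps$, multiplied by $\eps^{-3}$, converge weakly to $\gamma(t)M\delta(x-x^0(t))$ and $Q\delta(x-x^0(t))$. For (\ref{KG}) with zero vector potential, the functions $\eps^{-3/2}\psi_\eps$ concentrate at $x^0(t)$ in the sense of \cite[Section 3.1]{BF}.
\end{corollary}

\begin{remark}
The corollary is a converse to the main theorem of \cite{BF}: the trajectories allowed by that theorem, for the ratio $Q/M$ of a nondegenerate rest state, are realized in the given field, and no balancing potential is needed.
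\end{remark}

\begin{remark}
The terms of order $\eps$ in (\ref{SG}) may be evaluated on $\Gamma^0$. Hence (\ref{SG}) determines the center up to $O(\eps^2)$, which is small compared with the width of the wave. For $g=2$ the momentum $p$ is parallel to the velocity.
\end{remark}

\begin{remark}
Static vacuum fields are harmonic, hence analytic. An unbounded potential, such as that of a uniform field, can be cut off outside an arbitrarily large ball; the theorem then gives solutions of the original equation in that ball.
\end{remark}

\subsection{Equation in a moving frame}

Let $\Gamma$ be any moving frame and let $\nu(\tau)$ be a real function, the frequency shift. Near the worldline we introduce coordinates $(s,y)$ by
\[
X=z(\tau)+\eta^ie_i(\tau),\qquad\tau=\eps s,\qquad\eta=\eps y .
\]
By (\ref{frame}), $\eps^{-1}\dd X=N\,\dd s\,e_0+(\dd y+\Omega\times\eta\,\dd s)^ke_k$ with $N=1+a\cdot\eta$. We substitute $\psi=\ee^{-\ii\theta}\Lambda u$, where
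\begin{equation}\label{theta}
\theta=\int_0^s\big(\omega+\eps\nu+A_\mu(z)e_0^\mu\big)\dd s'+\int_0^1A_\mu(z+b\eta^ie_i)\,y^ke_k^\mu\,\dd b .
\end{equation}
The homotopy formula gives $\eps^{-1}A-\dd\theta=\mathcal A-(\omega+\eps\nu)\dd s$. Writing $F_b=F(z+b\eta^ie_i)$, the values of the form $\mathcal A$ on $\partial_s-(\Omega\times\eta)\cdot\nabla$ and on $\partial_k$ are
\begin{equation}\label{Acal}
\mathcal A_0=\int_0^1(1+b\,a\cdot\eta)F_b(\eta^ie_i,e_0)\,\dd b,\qquad
\mathcal A_k=\int_0^1bF_b(\eta^ie_i,e_k)\,\dd b .
\end{equation}
In particular $\mathcal A_0=-E\cdot\eta+O(\eta^2)$ and $\mathcal A_k=-\frac12(B\times\eta)^k+O(\eta^2)$. Put
\[
\tp_0=\partial_s-(\Omega\times\eta)\cdot\nabla-\frac{\ii\eps}2\Omega\cdot\Sigma-\ii(\omega+\eps\nu)+\ii\mathcal A_0,\qquad\tp_k=\partial_k+\ii\mathcal A_k .
\]
Multiplied by the volume factor $N$, the Lagrangians (\ref{Lag}) become
\begin{equation}\label{Lmov}
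\begin{aligned}
\text{KG:}\quad&\mathcal L=N^{-1}|\tp_0u|^2-N\Big(\sum\nolimits_k|\tp_ku|^2+W(|u|^2)\Big),\\
\text{Dirac:}\quad&\mathcal L=\re(\ii u^\dagger\tp_0u)+N\big(\re(\ii u^\dagger\alpha^k\tp_ku)-W(\bar uu)\big).
\end{aligned}
\end{equation}
The term $\frac12a\cdot\alpha$ of $\Lambda^{-1}\dot\Lambda$ is Hermitian and drops out of the real part.

To obtain an equation on all of $\R^3$, from now on we put in (\ref{Acal}), (\ref{Lmov})
\[
\eta=\eps y\,\chi(\eps y/2r),
\]
where $r$ is small and $\eps\le r^2$. Nothing changes for $|\eps y|\le2r$. We have $|\eta|\le\min(4r,\eps|y|)$, and all derivatives of $\eta$ are $O(\eps)$ uniformly in $r$. Let $\mathcal E(u)$ be the variational derivative of $\iint\mathcal L\,\dd y\,\dd s$, and let $\tilde Q=\int\partial_\omega\mathcal L\,\dd y$ be the charge. Replacing $u$ by $\ee^{\ii f(s)}u$ in $\mathcal L$ has the same effect as replacing $\omega$ by $\omega-f'(s)$. Therefore, for every $u$,
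\begin{equation}\label{Noether}
\partial_s\tilde Q=\langle\mathcal E(u),\ii u\rangle .
\end{equation}

\subsection{The first-order equations}

For a decaying profile $u$ independent of $s$, expansion of (\ref{Lmov}) gives in both cases $\int\mathcal L\,\dd y=\mathcal S_\omega[u]+\eps\mathcal S^1[u]+O(\eps^2)$, where
\begin{equation}\label{S1}
\mathcal S^1[u]=\nu Q[u]+\Omega\cdot\mathbf S[u]+B\cdot\bmu[u]+\int\big((E\cdot y)\rho-(a\cdot y)\mathcal H\big)\dd y .
\end{equation}
The acceleration is coupled to the energy density. This is the origin of Einstein's formula.

We look for $u=\phi+\eps w$ which solves
\begin{equation}\label{aug}
\mathcal E(u)=\eps\lambda\,\ii\phi,\qquad\tilde Q=Q .
\end{equation}
The auxiliary multiplier $\lambda(\tau)$ will later be removed by (\ref{Noether}). Fix $n=k+2$, and let $H^n_\sigma$ be the space with norm $\|\ee^{\sigma\langle y\rangle}f\|_{H^n(\R^3)}$. The unknown is
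\[
U=(w,a,\Omega,\nu,\lambda)\in\mathcal X_\sigma .
\]
Here $w\in H^{n+d}_\sigma$ is orthogonal to $\ker\mathsf H$, $a\in\R^3$, $\nu,\lambda\in\R$, and $\Omega\in\R^2\times\{0\}$; if $j=0$ we require $\Omega=0$. Let $\mathcal Y_\sigma=H^n_\sigma\times\R$. The terms of order $\eps$ in (\ref{aug}) are
\begin{equation}\label{TU}
\mathcal TU-\mathcal G(\Gamma)=\Big(\mathsf Hw+\grad\mathcal S^1[\phi]-\lambda\ii\phi,\ \ \langle\grad Q[\phi],w\rangle+\nu\,\partial_\omega Q[\phi]\Big),
\end{equation}
where $\mathcal T$ is linear in $U$ and $\mathcal G(\Gamma)$ collects the terms with $E$ and $B$. The first-order terms of $\tilde Q$ which contain $a$, $E$ or $\Omega$ vanish, by parity and because $\Omega\cdot\mathbf S=0$.

\begin{lemma}\label{LT}
For all small $\sigma\ge0$ the map $\mathcal T:\mathcal X_\sigma\to\mathcal Y_\sigma$ is an isomorphism. The solution of $\mathcal TU=\mathcal G(\Gamma)$ has $a$ and $\Omega$ given by (\ref{law}).
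\end{lemma}

\begin{proof}
Rotate $\phi$ by $R\in SO(3)$, translate it by $b\in\R^3$, and change its phase. By parity, the value of (\ref{S1}) on the resulting function is
\[
\nu Q+(QE-Ma)\cdot b+\Omega\cdot R\mathbf S+B\cdot R\bmu .
\]
Differentiating at the identity, we find that the products of $\grad\mathcal S^1[\phi]$ with $-\partial_k\phi$, $-\ii\mathsf J_k\phi$ and $\ii\phi$ are, respectively,
\begin{equation}\label{pair}
(QE-Ma)^k,\qquad(\mathbf S\times\Omega+\bmu\times B)^k,\qquad0 .
\end{equation}
By Definition \ref{Dnd}(i), $\ii\phi$ is orthogonal to $\partial_k\phi$, $\ii\mathsf J_1\phi$ and $\ii\mathsf J_2\phi$.

Let $\sigma=0$ and consider $\mathcal TU=(f,q)$. The first equation can be solved for $w$ exactly when its other terms are orthogonal to $\ker\mathsf H$. By (\ref{pair}) with $E=B=0$, this condition determines $a$, $\Omega$ and $\lambda$ uniquely, since $M\ne0$ and since $S\ne0$ when $j\ne0$. Then $w=w_1+\nu\phi'$ with a uniquely determined $w_1$. The second equation reads $\langle\grad Q[\phi],w_1\rangle+\nu Q'=q$ and determines $\nu$.

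For $\sigma>0$, regard the orthogonality conditions on $w$ as additional equations and conjugate by $\ee^{\sigma\langle y\rangle}$. The resulting operator is norm continuous at $\sigma=0$, so it remains invertible for small $\sigma$. Finally, for $\mathcal TU=\mathcal G(\Gamma)$ the quantities (\ref{pair}) vanish, and this is (\ref{law}).
\end{proof}

\section{Exponentially accurate solutions}\label{Sapp}

Fix $\sigma>0$ such that $3\sigma<\sigma_0$ and Lemma \ref{LT} holds for $\sigma$ and $2\sigma$. Let $U^0=\mathcal T^{-1}\mathcal G(\Gamma^0)$. We regard $\Gamma$ as a point of $\C^{20}$ and write (\ref{frame}) as $\dot\Gamma=\Xi(\Gamma,U)$. Let $\mathcal O_\varrho$ be the complex $\varrho$-neighborhood of $I$, which is convex. Fix $\varrho$ so small that $\Gamma^0$ and $U^0$ extend to bounded holomorphic functions on $\mathcal O_{2\varrho}$, the latter with values in $\mathcal X_{2\sigma}$. Unless stated otherwise, norms in this section are those of $\mathcal X_\sigma$ and $\mathcal Y_\sigma$.

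\begin{proposition}\label{Papp}
For sufficiently small $r$ there are $c,C>0$ with the following property. For all small $\eps$ there are holomorphic functions $\Gamma_\eps,U_\eps$ on $\mathcal O_{\varrho/4}$, real on $I$, such that $\dot\Gamma_\eps=\Xi(\Gamma_\eps,U_\eps)$, $\Gamma_\eps(0)=\Gamma^0(0)$, and
\begin{equation}\label{appest}
|\Gamma_\eps-\Gamma^0|+\|U_\eps-U^0\|\le C\eps,\qquad\|\mathcal E(\phi+\eps w_\eps)\|_{H^n_\sigma}\le C\ee^{-c/\eps}.
\end{equation}
\end{proposition}

In $\mathcal E$ and $\tilde Q$ we replace $\partial_s\Gamma$ by $\eps\Xi(\Gamma,U)$, and we treat $U'=\partial_sU$ and $U''=\partial_s^2U$ as independent variables in $\mathcal X_\sigma$. This defines the remainder $\mathcal R$ in
\begin{equation}\label{Rdef}
\big(\eps^{-1}\mathcal E(\phi+\eps w)-\lambda\ii\phi,\ \eps^{-1}(\tilde Q-Q)\big)=\mathcal TU-\mathcal G(\Gamma)+\mathcal R(\Gamma,U,U',U'').
\end{equation}
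Let $\mathcal V$ be a fixed small uniform neighborhood of the set $(\Gamma^0,U^0)(\mathcal O_\varrho)$. If $\varrho$, $\mathcal V$ and $r$ are small, the points $z+b\eta^ie_i$ stay in a complex domain where $F$ is holomorphic and bounded, and $|N-1|\le1/2$.

\begin{lemma}\label{LR}
For $(\Gamma,U)\in\mathcal V$ and $\|U'\|,\|U''\|<1$, the map $\mathcal R$ is holomorphic and
\begin{equation}\label{Rest}
\|\mathcal R\|\le C\big(r+\|U'\|+\|U''\|\big),
\end{equation}
with $C$ independent of $r$ and $\eps$. If in addition $w$ stays bounded in $H^{n+d}_{2\sigma}$, then $r$ can be replaced by $\eps$ in (\ref{Rest}).
\end{lemma}

\begin{proof}
The expression $\mathcal E$ is a polynomial in $w,w',w''$ and their $y$-derivatives of order at most $d$. Its coefficients are holomorphic in the finite-dimensional variables. The same is true of the integrand of $\tilde Q$. Since $H^n_\sigma$ is an algebra, $\mathcal R$ is holomorphic.

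Let first $U'=U''=0$, and expand in the small quantities $\eta,\nabla\eta,\eps w,\eps\nu,\eps\Omega$ and $\eps\Xi$. The last one occurs only together with a factor $\eta$, because $\mathcal A$ vanishes at $\eta=0$. The terms of order zero vanish. The linear terms, with $\eps y$ in place of $\eta$, give (\ref{TU}) after division by $\eps$. Replacing $\eps y$ by $\eta$ changes them only for $|y|\ge2r/\eps$, where $\phi$ is exponentially small. This contributes $O((\eps/r)^2)=O(\eps)$ to $\mathcal R$.

Among the terms of higher order, consider those which consist of one factor $\eps w$, or a derivative of it, and factors $\eta$. They contribute $O(r)$. If $w\in H^{n+d}_{2\sigma}$, they contribute $O(\eps)$, since $|\eta|\le\eps|y|$. Every other term contains two factors $\eps$, where we count $\eta$ as $\eps|y|$ when it multiplies $\phi$ or its derivatives. Such terms contribute $O(\eps)$.

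Finally, each term with $U'$ or $U''$ contains $\eps w'$, $\eps w''$, $\eps\nu'$, or the product of $\eta$ with $a'$ or $\Omega'$. Since $\eta u/\eps=\eta\phi/\eps+\eta w$ is bounded in $H^{n+d}_\sigma$, these terms contribute $O(\|U'\|+\|U''\|)$.
\end{proof}

By the Cauchy inequalities, on a smaller neighborhood and for $\|U'\|,\|U''\|\le1/2$, the derivative of $\mathcal R$ in $(\Gamma,U)$ also obeys (\ref{Rest}), and its derivative in $(U',U'')$ is bounded by $C$.

\begin{proof}[Proof of Proposition \ref{Papp}]
Let $\|\cdot\|_{\varrho'}$ be the supremum norm on $\mathcal O_{\varrho'}$, where $0<\varrho'\le\varrho$. For a small holomorphic function $h:\mathcal O_{\varrho'}\to\mathcal Y_\sigma$ consider the system
\begin{equation}\label{red}
\mathcal TU=\mathcal G(\Gamma)+h,\qquad\dot\Gamma=\Xi(\Gamma,U),\qquad\Gamma(0)=\Gamma^0(0).
\end{equation}
By Lemma \ref{LT} it is an ordinary differential equation for $\Gamma$, and for $h=0$ its solution is $(\Gamma^0,U^0)$. Gronwall's inequality on segments starting at $0$ shows that the solution exists on $\mathcal O_{\varrho'}$. It also shows that $(\Gamma,U)$ is a Lipschitz function of $h$ in the norm $\|\cdot\|_{\varrho'}$, with a constant independent of $\varrho'$.

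Let $K\ge1$ and $\varrho_l=\varrho-lK\eps$. Put $h_0=0$, let $(\Gamma_l,U_l)$ solve (\ref{red}) with $h=h_l$ on $\mathcal O_{\varrho_l}$, and define
\[
h_{l+1}=-\mathcal R\big(\Gamma_l,U_l,\eps\dot U_l,\eps^2\ddot U_l\big)\quad\text{on }\mathcal O_{\varrho_{l+1}} .
\]
The last assertion of Lemma \ref{LR} gives $\|h_1\|_{\varrho_1}\le C_1\eps$. For any holomorphic $f$,
\[
\|\eps\dot f\|_{\varrho_{l+1}}+\|\eps^2\ddot f\|_{\varrho_{l+1}}\le3K^{-1}\|f\|_{\varrho_l}.
\]
Apply this to $U_l$, $U_{l-1}$ and their difference, and use the bounds on the derivatives of $\mathcal R$. As long as the functions $h_l$ remain small, we obtain
\[
\|h_{l+1}-h_l\|_{\varrho_{l+1}}\le C_2\big(r+K^{-1}\big)\|h_l-h_{l-1}\|_{\varrho_l},
\]
with $C_2$ independent of $r,K,\eps$ and $l$. Fix $r$ small and $K$ large, so that the factor is at most $1/2$. By induction $\|h_l\|_{\varrho_l}\le2C_1\eps$, so for small $\eps$ the iteration continues while $\varrho_{l+1}\ge\varrho/2$.

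We stop at $l=\lfloor\varrho/(2K\eps)\rfloor-1$ and take $(\Gamma_\eps,U_\eps)=(\Gamma_l,U_l)$. These functions are real on $I$ and satisfy the first estimate in (\ref{appest}). The right side of (\ref{Rdef}) equals $h_l-h_{l+1}=O(2^{-l})$. Hence (\ref{aug}) holds on $\mathcal O_{\varrho/2}$ up to $O(\ee^{-c/\eps})$.

Identity (\ref{Noether}) extends to complex $\tau$ by analyticity. By the Cauchy inequality its left side is $O(\ee^{-c/\eps})$ on $\mathcal O_{\varrho/4}$. Its right side is $\eps\lambda(\|\phi\|_{L^2}^2+O(\eps))+O(\ee^{-c/\eps})$. So $\eps\lambda=O(\ee^{-c/\eps})$, which proves the second estimate.
\end{proof}

By the Cauchy inequalities, (\ref{appest}) also holds on $I$ for each derivative in $\tau$. Equation (\ref{frame}) preserves orthonormality, so $\Gamma_\eps$ is a moving frame.

\section{Solvability of the linearized equation}\label{Slin}

\subsection{The linearized operator}

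In this section and in Section \ref{Sexact} the variables $(t,x)$ denote the original ones divided by $\eps$, and $\|\cdot\|_l$ is the norm of $H^l(\R^4)$. With $D_\mu=\partial_\mu+\ii A_\mu(\eps t,\eps x)$ the field equation is $P\psi+\mathcal N(\psi)=0$, where
\[
\begin{array}{lll}
\text{KG:}&P=D_\mu D^\mu+m^2,&\mathcal N(\psi)=(W'(|\psi|^2)-m^2)\psi,\\[2pt]
\text{Dirac:}&P=D_0+\alpha^kD_k+\ii m\beta,&\mathcal N(\psi)=\ii(W'(\bar\psi\psi)-m)\beta\psi .
\end{array}
\]

We first extend $\Gamma_\eps$ to all $\tau\in\R$. To this end we multiply $a,\Omega,\nu$ by a fixed cutoff function, equal to $1$ for $|\tau|\le T+2$ and supported in the interior of $I$, and solve (\ref{frame}). The extended frame has uniformly bounded $e_\mu$, with uniformly bounded derivatives. If $r$ is small, $(s,y)$ are coordinates on the whole tube $|\eps y|\le3r$. The derivatives of this change of coordinates and of its inverse are uniformly bounded, and so are the derivatives of the phase (\ref{theta}). Write the worldline as $x=x(t)$, with velocity $v(t)$, Lorentz factor $\gamma(t)$ and proper time $s(t)$. Let $\Psi^0$ be given by (\ref{Psi}) and (\ref{theta}) with $w_\eps=0$, and let $V=\mathcal N'(\Psi^0)$, a real matrix potential.

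We need a time function which is close to $s$ near the worldline. Choose $\chi_1\in C_c^\infty(\R^3)$, with $0\le\chi_1\le1$ and $\chi_1=1$ near $0$, such that $\sup|x||\nabla\chi_1(x)|$ is small; a cutoff on a logarithmic scale has this property. Put
\[
\vartheta(t,x)=s(t)-\chi_1\big(\sqrt\eps\,(x-x(t))\big)\,\gamma\,v\cdot(x-x(t)).
\]
Then $|\vartheta|\le|t|+C\eps^{-1/2}$, and
\begin{equation}\label{dth}
\dd\vartheta=(1-\chi_1)\gamma^{-1}\dd t+\chi_1\gamma(\dd t-v\cdot\dd x)+O\big(\sup|x||\nabla\chi_1|+\sqrt\eps\,\big).
\end{equation}
Thus $\dd\vartheta$ is uniformly timelike. On every tube $|x-x(t)|\le R$ of fixed radius, $\dd\vartheta-\dd s$ and its derivatives tend uniformly to zero as $\eps\to0$. For $\delta>0$ we define
\[
L=\ee^{-\delta\vartheta}(P+V)\ee^{\delta\vartheta}.
\]

\begin{theorem}[inverse with a small exponential loss]\label{Tlin}
Let $\delta>0$ lie outside a countable set which depends only on the rest state. For small $\eps$ the operator $L$ has an inverse $L^{-1}:H^k(\R^4)\to H^k(\R^4)$ whose norm is bounded uniformly in $\eps$.
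\end{theorem}

In the rest of this section constants may depend on $\delta$. The next two lemmas use only the following properties, which hold uniformly in $\eps$:
\begin{enumerate}
\item[(a)] the potential in $P$, and $\dd\vartheta$, $V$, $v$, are bounded with all derivatives;
\item[(b)] $\partial_t\vartheta-|\nabla\vartheta|\ge c_0>0$, $|v|\le v_0<1$, and $|V|\le C\ee^{-c|x-x(t)|}$;
\item[(c)] $\dd v/\dd t$ and the field strength of the potential in $P$ are $O(\eps)$.
\end{enumerate}
After the reflection $(t,x)\to(-t,-x)$ the adjoint $L^*$ has the same form and the same properties, up to the irrelevant sign of the Dirac mass term. So the estimates of Lemma \ref{Lhigh} also hold for $L^*$.

\subsection{Estimates at high frequency}

\begin{lemma}\label{Lhigh}
For small $\eps$ and all $u\in H^d(\R^4)$,
\begin{align}
\|u\|_{d-1}&\le C\big(\|Lu\|_0+\|Vu\|_0\big),\label{free}\\
\|u\|_{d-1}&\le C\big(\|Lu\|_0+\|u\|_{d-2}\big).\label{high}
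\end{align}
\end{lemma}

\begin{proof}
We may take $u\in C_c^\infty$. In the KG case let $\psi=\ee^{\delta\vartheta}u$, and put
\[
\mathfrak e=\sum\nolimits_\mu|D_\mu\psi|^2+m^2|\psi|^2,\qquad\mathfrak p_k=-2\re\big((D_0\psi)^*D_k\psi\big).
\]
Then $|\mathfrak p|\le\mathfrak e$, and by (c)
\[
\partial_t\mathfrak e+\nabla\cdot\mathfrak p=2\re\big((D_0\psi)^*P\psi\big)+O(\eps)\,\mathfrak e .
\]
Multiply by $\ee^{-2\delta\vartheta}$ and integrate over $\R^4$. By (b) the left side is at least $2\delta c_0\int\mathfrak e\,\ee^{-2\delta\vartheta}$. This gives (\ref{free}), which for $d=2$ implies (\ref{high}).

In the Dirac case $L=\partial_t+\alpha\cdot\nabla+Z+V$, where the matrix $Z$ has symmetric part $\delta(\partial_t\vartheta+\alpha\cdot\nabla\vartheta)\ge\delta c_0$. Taking the product of $Lu$ with $u$ gives (\ref{free}). We prove (\ref{high}) by a positive commutator argument with a multiplier of Morawetz type.

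We use the calculus of the symbol classes $S^l=S^l_{1,0}(\R^4)$, see \cite[Section 18.1]{Hor}. All operator bounds depend on finitely many seminorms and are therefore uniform in $\eps$. We also use G\aa rding's inequality: if a matrix symbol $q\in S^0$ has Hermitian part at least $2c_1>0$, then $\re\langle\Op(q)u,u\rangle\ge c_1\|u\|_0^2-C\|u\|_0\|u\|_{-1}$.

Let $\zeta=(\zeta_0,\xi)$ be dual to $(t,x)$, and put
\[
\pi=\zeta_0+\alpha\cdot\xi,\qquad b=-\frac{2\zeta_0\xi}{\langle\zeta\rangle^2}.
\]
Then $|b|\le1$. At high frequency, $b$ is the velocity of the light ray wherever $\pi$ is not invertible. Call a symbol \emph{negligible} if it has the form $q_1\pi+\pi q_2+q_3$ with $q_1,q_2,q_3\in S^{-1}$. This class is preserved under multiplication by scalar symbols in $S^0$. Since $\ii\Op(\pi)=L-Z-V$, a negligible symbol $q$ satisfies
\begin{equation}\label{negl}
|\langle\Op(q)u,u\rangle|\le C\big(\|Lu\|_0+\|u\|_0\big)\|u\|_{-1}.
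\end{equation}
The relations $\alpha^k\pi+\pi\alpha^k=2\zeta_0\alpha^k+2\xi_k$ and $(\alpha\cdot\xi-\zeta_0)\pi=|\xi|^2-\zeta_0^2$ give
\begin{align*}
\alpha^k-b_k&=\langle\zeta\rangle^{-2}\big[\alpha^k\big(1+(\alpha\cdot\xi-\zeta_0)\pi\big)+\zeta_0(\alpha^k\pi+\pi\alpha^k)\big],\\
1-|b|^2&=\langle\zeta\rangle^{-4}\big[(|\xi|^2-\zeta_0^2)(\alpha\cdot\xi-\zeta_0)\pi+2|\zeta|^2+1\big].
\end{align*}
Hence $\alpha^k-b_k$ and $1-|b|^2$ are negligible.

Let $Y=x-x(t)$ and $f=Y\cdot(b-v)/\langle Y\rangle\in S^0$. Then
\[
\partial_tf+b\cdot\nabla f=\frac{|b-v|^2\langle Y\rangle^2-(Y\cdot(b-v))^2}{\langle Y\rangle^3}+O(\eps)\ge\frac{|b-v|^2}{\langle Y\rangle^3}-C\eps .
\]
Also $|b-v|^2+1-|b|^2\ge(1-v_0)^2$. Therefore $\partial_tf+\alpha\cdot\nabla f$ differs by a negligible symbol from a scalar symbol $q_0\in S^0$ with
\[
q_0\ge(1-v_0)^2\langle Y\rangle^{-3}-C\eps .
\]
By (b) we can fix $K$ so large that, for small $\eps$, the Hermitian part of $Z+V+Kq_0$ is at least $\delta c_0/2$.

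Put $G=\Op(\ee^{-Kf})$ and $u_1=Gu$. The symbol of $G$ is scalar, so $[Z+V,G]$ has order $-1$. The commutator $[\partial_t+\alpha\cdot\nabla,G]$ equals $-K\Op(\partial_tf+\alpha\cdot\nabla f)G$ up to order $-1$. Hence
\[
\big\|\big(L+K\Op(\partial_tf+\alpha\cdot\nabla f)\big)u_1\big\|_0\le C\big(\|Lu\|_0+\|u\|_{-1}\big),
\]
and in particular $\|Lu_1\|_0\le C(\|Lu\|_0+\|u\|_0)$. Take the real part of the product with $u_1$. The term $\partial_t+\alpha\cdot\nabla$ drops out, and G\aa rding's inequality with (\ref{negl}) yields
\[
\|u_1\|_0^2\le C\big(\|Lu\|_0+\|u\|_{-1}\big)\big(\|Lu\|_0+\|u\|_0\big).
\]
Since $G$ is elliptic, $\|u\|_0\le C(\|u_1\|_0+\|u\|_{-1})$, and (\ref{high}) follows.
\end{proof}

\begin{lemma}\label{Linv}
Suppose that for all $u\in H^d(\R^4)$
\begin{equation}\label{apr}
\|u\|_{d-1}\le C\|Lu\|_0,\qquad\|u\|_{d-1}\le C\|L^*u\|_0 .
\end{equation}
Then for every integer $l\ge0$ the operators $L$ and $L^*$ have inverses $H^l\to H^{l+d-1}$, with bounds depending only on $l$, $C$ and the constants in (a). Moreover $\|u\|_{d-2}\le C'\|Lu\|_{-1}$ for $u\in H^d$, and the same holds for $L^*$.
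\end{lemma}

\begin{proof}
By the second estimate and the Hahn--Banach theorem, for $f\in L^2$ there is $u\in L^2$ with $Lu=f$ and $\|u\|_0\le C\|f\|_0$. Let $J_h$ be the Fourier multiplier $\langle\zeta\rangle^l\langle h\zeta\rangle^{-l-2}$, $0<h\le1$. The principal part of $L$ has constant coefficients, so $[L,J_h]$ has order $l+d-2$ uniformly in $h$. Applying the first estimate to $J_hu$ and letting $h\to0$, we get
\[
\|u\|_{l+d-1}\le C_l\big(\|Lu\|_l+\|u\|_{l+d-2}\big)
\]
whenever the right side is finite. Induction on $l$ gives the bounds. It also shows that an $L^2$ solution of $Lu=0$ belongs to $H^d$, so it vanishes. The same argument applies to $L^*$. The last assertion is dual to the bound for $(L^*)^{-1}:H^{2-d}\to H^1$.
\end{proof}

\subsection{Comparison with the wave at rest}

Let $P_*$ be the operator $P$ in the variables $(s,y)$, with $D_0=\partial_s-\ii\omega$ and $D_k=\partial_k$. Put $V_*=\mathcal N'(\phi)$ and $L_*=\ee^{-\delta s}(P_*+V_*)\ee^{\delta s}$. This operator has properties (a)--(c), with $\vartheta=s$, $v=0$ and $\eps=0$.

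\begin{lemma}\label{Lrest}
For all $\delta>0$ outside a countable set, $L_*$ satisfies (\ref{apr}).
\end{lemma}

\begin{proof}
Let $P_*(\lambda):H^d(\R^3)\to L^2(\R^3)$ be obtained by replacing $\partial_s$ with $\lambda\in\C$. It is invertible for $\re\lambda>0$. Indeed, in the Dirac case it is $\lambda$ plus a skew-adjoint operator. In the KG case it splits, after complexification, into the two operators $(\lambda\pm\ii\omega)^2-\Delta+m^2$. The operator $V_*P_*(\lambda)^{-1}$ is compact, holomorphic in $\lambda$, and small for large real $\lambda$. By the analytic Fredholm theorem, $P_*(\lambda)+V_*$ is invertible outside a discrete subset of the half-plane $\re\lambda>0$. Let $\delta$ differ from the real parts of all points of this subset.

Decompose $u=u_1+u_2$, where $u_1$ contains the frequencies in $s$ of modulus at most $K$, and $u_2$ contains the others. This orthogonal decomposition commutes with $L_*$. Since $\|u_2\|_{d-2}\le K^{-1}\|u_2\|_{d-1}$, estimate (\ref{high}) gives (\ref{apr}) for $u_2$ if $K$ is large. For $u_1$ we use Plancherel's theorem and the boundedness of $(P_*(\lambda)+V_*)^{-1}$ on the segment $\re\lambda=\delta$, $|\im\lambda|\le K$. The adjoint is treated in the same way.
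\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlin}]
Let $\delta$ be as in Lemma \ref{Lrest}. By Lemma \ref{Linv} it suffices to prove (\ref{apr}) for $u\in C_c^\infty$.

Fix $R\ge1$, and suppose first that $u$ is supported in the tube $|x-x(t)|\le2R$. Write $u=\ee^{-\ii\theta}\Lambda\hat u(s,y)$. For small $\eps$ the cutoff in $\Psi^0$ equals $1$ on this tube. Linearizing the change of variables which led to (\ref{Lmov}), and using that $\dd\vartheta-\dd s\to0$, we obtain
\begin{equation}\label{comp}
Lu=\mathcal M\,(L_*+\mathcal K)\hat u .
\end{equation}
Here $\mathcal K$ is a differential operator of order at most $d$, whose coefficients and their derivatives tend uniformly to zero on the tube as $\eps\to0$. The factor $\mathcal M$ is $\ee^{-\ii\theta}$ for (\ref{KG}) and $\ee^{-\ii\theta}\beta\Lambda\beta$ for (\ref{D}).

The matrices $\mathcal M^{\pm1}$, $(\ee^{-\ii\theta}\Lambda)^{\pm1}$ and the change of coordinates have bounded derivatives on the large tube $|\eps y|\le3r$. So they preserve the norms of $H^{-1}$, $L^2$ and $H^1$ up to constants independent of $R$. By Lemmas \ref{Lrest} and \ref{Linv},
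\[
\|u\|_{d-2}\le C\|L_*\hat u\|_{-1}\le C\|Lu\|_0+o(1)\|u\|_{d-1}\qquad(\eps\to0).
\]
Together with (\ref{high}) this gives, for $\eps\le\eps(R)$,
\begin{equation}\label{tube}
\|u\|_{d-1}\le C\|Lu\|_0,\qquad\text{with $C$ independent of $R$.}
\end{equation}

For general $u$ let $\chi_R=\chi((x-x(t))/R)$. The commutator $[L,\chi_R]$ has order $d-1$ and coefficients $O(1/R)$. Applying (\ref{free}), then (b), and then (\ref{tube}) to $\chi_Ru$, we find
\[
\|u\|_{d-1}\le C\big(\|Lu\|_0+\|\chi_Ru\|_0+\ee^{-cR}\|u\|_0\big)\le C\|Lu\|_0+CR^{-1}\|u\|_{d-1}.
\]
Choosing $R$ large and then $\eps$ small proves the first estimate in (\ref{apr}). Taking adjoints in (\ref{comp}), where the Jacobian is $N=1+o(1)$, we obtain the same kind of relation between $L^*$ and $L_*^*$. The second estimate follows in the same way.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{Sproof}

\subsection{Construction of the exact solution}\label{Sexact}

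Define $\Psi=\Psi_\eps$ by (\ref{Psi}) and (\ref{theta}), using the functions of Proposition \ref{Papp}. The required bound on $w_\eps$ follows from Sobolev embedding and the Cauchy inequalities, and assertion (ii) is contained in (\ref{appest}).

If $r$ is small, the points of the tube in the slab $\Pi=\{|\eps t|\le T+1\}$ have $|\tau|\le T+2$. Consider the residual $\mathcal Z=P\Psi+\mathcal N(\Psi)$. For $|\eps y|\le r$ it equals $\mathcal E(\phi+\eps w_\eps)$ times a matrix with bounded derivatives. For $|\eps y|\ge r$ the functions $\phi$ and $w_\eps$ are exponentially small. Hence, for some $c>0$,
\begin{equation}\label{resid}
\|\mathcal Z\|_{H^k(\Pi)}\le C\ee^{-c/\eps}.
\end{equation}
The constant $c$ does not depend on $\delta$. We now choose $\delta$ as in Theorem \ref{Tlin} with $\delta(T+2)\le c/4$. For small $\eps$ the functions $\ee^{\pm\delta\vartheta}$ and their derivatives are then bounded by $C\ee^{c/(4\eps)}$ on $\Pi$.

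Let $\chi_0(\eps t)$ be a cutoff function supported in $\Pi$ and equal to $1$ for $|\eps t|\le T$. The function $\psi=\Psi+\ee^{\delta\vartheta}u$ solves the field equation for $|\eps t|\le T$ provided that
\begin{equation}\label{fix}
u=-L^{-1}\chi_0\Big(\ee^{-\delta\vartheta}\mathcal Z+(\mathcal N'(\Psi)-V)u+\ee^{-\delta\vartheta}\mathcal N_2(\ee^{\delta\vartheta}u)\Big).
\end{equation}
Here $\mathcal N_2(f)=\mathcal N(\Psi+f)-\mathcal N(\Psi)-\mathcal N'(\Psi)f$ is a polynomial in $f$ with terms of degree at least two, whose coefficients are bounded in $C^k(\Pi)$. Also $\mathcal N'(\Psi)-V=O(\eps)$ in $C^k(\Pi)$.

The space $H^k(\R^4)$ is an algebra. On the ball $\|u\|_k\le\ee^{-c/(2\eps)}$ the right side of (\ref{fix}) therefore has Lipschitz constant at most $C(\eps+\ee^{-c/(4\eps)})$. At $u=0$ its norm is at most $C\ee^{-3c/(4\eps)}$. So for small $\eps$ it is a contraction of this ball. The fixed point satisfies $\|\ee^{\delta\vartheta}u\|_{H^k(\Pi)}\le C\ee^{-c/(4\eps)}$. Returning to the original variables and decreasing $c$, we obtain (i).

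\subsection{The force of order $\eps$}

To prove (iii) we vary the frame in the action of $\Psi$. Let $\delta z(\tau)$ be smooth and supported in $|\tau|<T+2$; in this subsection $\delta$ denotes a variation. The varied worldline has $\dot z=\ell e_0$ with $\ell$ close to $1$, and we obtain the varied basis from the original one by a pure boost. With $v^k=-e_k\cdot\delta\dot z$, this means
\[
\delta\ell=e_0\cdot\delta\dot z,\qquad\delta e_0=v^ke_k,\qquad\delta e_k=v^ke_0 .
\]
Substitution in $\Omega^3=-\dot e_1\cdot e_2$, $B^3=-F(e_1,e_2)$ and their cyclic permutations gives
\begin{equation}\label{var}
\delta\Omega=v\times a,\qquad\delta B=\delta z^\nu\partial_\nu B-v\times E .
\end{equation}

We keep fixed the profile $u=\chi(\eps y/r)(\phi+\eps w_\eps)$ and the first integral in (\ref{theta}), as functions of $(s,y)$. Then $\Psi$ changes only for $\tau$ in the support of $\delta z$. Formulas (\ref{Acal}) and (\ref{Lmov}) remain valid with $N=\ell+a\cdot\eta$ and with $\ell+b\,a\cdot\eta$ in $\mathcal A_0$. The frequency $\tilde\omega=\omega+\eps\nu$ in $\tp_0$ changes by $\delta\tilde\omega=-\delta(A_\mu\dot z^\mu)$, which equals $-F(\delta z,e_0)$ up to a total derivative.

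Let $\mathsf L=\int\mathcal L\,\dd y$. The variation of the action is the product of the residual with $\delta\Psi$, and $\delta\Psi$ is bounded by a power of $1/\eps$ times $\|\delta z\|_{C^2}$. The residual is exponentially small for $|\tau|\le T+2$, as in (\ref{resid}). Hence
\begin{equation}\label{stat}
\Big|\int\delta\mathsf L\,\dd\tau\Big|\le C\ee^{-c/\eps}\|\delta z\|_{C^2}.
\end{equation}

Expand $\mathsf L=\mathsf L_0+\eps\mathsf L_1+O(\eps^2)$ in the explicit dependence of (\ref{Lmov}) on $\eps$, with $u$ and $\tilde\omega$ as arguments. Below, every $O(\eps^2)$ bound also holds for the derivatives in $\tau$. The term $\mathsf L_0$ depends on the frame only through $\ell$ and $\tilde\omega$. Since $\partial_su=O(\eps^2)$, at $\ell=1$ we have
\[
\partial_{\tilde\omega}\mathsf L_0=Q[u]+O(\eps^2),\qquad\partial_\ell\mathsf L_0=-M[u]+O(\eps^2),
\]
with the functionals taken at frequency $\tilde\omega$. The second component of (\ref{TU}) vanishes on $U^0$, so (\ref{appest}) gives $Q[u]=Q+O(\eps^2)$. Since $\phi$ is a critical point of $\mathcal S_\omega$,
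\[
M[u]=\tilde\omega Q[u]-\mathcal S_{\tilde\omega}[u]=(\omega+\eps\nu)Q-\mathcal S_\omega[\phi]-\eps\nu Q+O(\eps^2)=M+O(\eps^2).
\]

In $\eps\mathsf L_1$ we may replace $u$ by $\phi$. The terms with $a$ and $E$ then vanish by parity. What remains is $\eps(c_*\,\Omega\cdot\mathbf S+\ell\,\bmu\cdot B)$, where $c_*=\tilde\omega/(\omega\ell)$ for (\ref{KG}) and $c_*=1$ for (\ref{D}). The variation of $c_*$ does not contribute, because $\Omega\cdot\mathbf S=0$ on the unvaried frame. Using (\ref{var}) we obtain, up to total derivatives and up to terms in $\delta z,\delta\dot z,\delta\ddot z$ with coefficients $O(\eps^2)$,
\[
\delta\mathsf L=-QF(\delta z,e_0)-(M-\eps\bmu\cdot B)\,\delta\ell+\eps\,v\cdot(a\times\mathbf S+\bmu\times E)+\eps\,\delta z^\nu\partial_\nu(\bmu\cdot B).
\]
Since $a=QE/M+O(\eps)$, the two middle terms equal $-p\cdot\delta\dot z$ to the same accuracy. After integration by parts, (\ref{stat}) becomes
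\[
\Big|\int\delta z^\nu\Big(\dot p_\nu-QF_{\nu\mu}e_0^\mu+\eps\,\partial_\nu(\bmu\cdot B)+O(\eps^2)\Big)\dd\tau\Big|\le C\ee^{-c/\eps}\|\delta z\|_{C^2}.
\]
The explicit part of the bracket has a bounded derivative. Taking for $\delta z$ a bump function of integral one and width $\eps^2$, we obtain (\ref{SG}). This completes the proof of Theorem \ref{Tmain}. \qed

\begin{proof}[Proof of Corollary \ref{Cein}]
Fix $t$, and rescale space and time by $\eps$ around the point of the worldline of $\Gamma_\eps$ at this time. By Theorem \ref{Tmain}(i), after a gauge transformation $\psi_\eps$ and its covariant derivatives converge to those of a Lorentz transform of $\ee^{-\ii\omega t}\phi$. The tails are uniformly exponentially small, apart from a remainder which is $O(\ee^{-c/\eps})$ in $H^k$. For a localized solution of the free equation the charge is invariant and the energy-momentum is a four-vector, here $(M,0)$ at rest. So the limit has charge $Q$ and energy $\gamma M$. With (ii) this proves the first assertion.

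For the second, take the parameters $a$ and $\chi$ of \cite{BF} equal to $\eps$, their radius $R$ equal to $\sqrt\eps$, and $G_1(s)=W(s)-m^2s$. The integrals over the balls of radius $\sqrt\eps$ about $x^0(t)$ are bounded, and the restricted energies converge uniformly to a constant multiple of $\gamma M$. This limit is positive by (\ref{Poh}) below. On the boundary spheres $|y|\ge c\eps^{-1/2}$, so the boundary integrals tend to zero by (i) and Sobolev embedding.
\end{proof}

\section{Examples of nondegenerate rest states}\label{Sex}

Let $R$ be the positive radial decaying solution of $-\Delta R+R-2R^3=0$ in $\R^3$, and put $L_+=-\Delta+1-6R^2$, $L_-=-\Delta+1-2R^2$. We use the known facts \cite{Weinstein,Kwong} that $R$ decays exponentially and that
\begin{equation}\label{Lpm}
\ker L_+=\operatorname{span}\{\partial_1R,\partial_2R,\partial_3R\},\qquad\ker L_-=\operatorname{span}\{R\}.
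\end{equation}
In the first two examples $m=1$ and $\kappa=(1-\omega^2)^{1/2}$.

\subsection{The cubic Soler model}

The rest states in the next theorem are known, see \cite{Ounaies,BC}, and they are linearly unstable \cite{CGG}. We repeat their construction because we need the kernel of the Hessian without symmetry restrictions.

\begin{theorem}\label{TSoler}
Let $W(s)=s-s^2/2$ in (\ref{D}). For all $\omega<1$ sufficiently close to $1$ there is a nondegenerate rest state with
\[
j=\tfrac12,\qquad M/Q=1+O(\kappa^2),\qquad g=2+O(\kappa^2).
\]
Consequently Theorem \ref{Tmain} holds for these states.
\end{theorem}

\begin{proof}
Write $\phi(y)=(\kappa f(\kappa y),\kappa^2h(\kappa y))$ with $f,h\in\C^2$, and put $\varsigma=|f|^2-\kappa^2|h|^2$. The equation for $\phi$ becomes
\begin{equation}\label{resc}
-\ii\bsig\cdot\nabla h+\frac f{1+\omega}-\varsigma f=0,\qquad-\ii\bsig\cdot\nabla f-(1+\omega-\kappa^2\varsigma)h=0 .
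\end{equation}
The left sides define a map $H^2\to H^1$ which is analytic in $(f,h)$ and in $\omega$ near $1$. At $\omega=1$ the system reduces to
\[
h=-\tfrac\ii2\bsig\cdot\nabla f,\qquad-\Delta f+f-2|f|^2f=0,
\]
and it has the solution $f=R\,\mathbf e$ with $\mathbf e=(1,0)^{T}$.

The linearization at this solution is the sum of an invertible operator with constant coefficients and a compact one. In its kernel $h$ is determined by $f=(f_1,f_2)$, with $\re f_1\in\ker L_+$ and $\im f_1,\re f_2,\im f_2\in\ker L_-$. By (\ref{Lpm}) the kernel has real dimension six. It is spanned by the six symmetry modes, whose $f$-components are proportional to $\partial_kR\,\mathbf e$, $\ii R\,\mathbf e$, $\ii R\,\sigma_1\mathbf e$ and $\ii R\,\sigma_2\mathbf e$.

The map (\ref{resc}) preserves the class of pairs $f=f_0(|y|)\mathbf e$, $h=\ii h_0(|y|)(\bsig\cdot y)\mathbf e$ with real $f_0,h_0$. On this class the linearization is injective, hence invertible. It remains invertible in the weighted spaces $H^2_\sigma\to H^1_\sigma$ for small $\sigma$. The implicit function theorem gives a family of solutions analytic in $\omega$, and by elliptic regularity all their derivatives decay exponentially. They satisfy Definition \ref{Dnd}(i) with $j=1/2$.

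The dimension of the kernel of a Fredholm operator is upper semicontinuous, so for $\omega$ near $1$ it is at most six. The six symmetry modes lie in the kernel and remain independent. This proves condition (ii). Next,
\[
Q=\kappa^{-1}\big(\|f\|^2_{L^2}+\kappa^2\|h\|_{L^2}^2\big),\qquad M=\kappa^{-1}\big(\|R\|_{L^2}^2+O(\kappa^2)\big).
\]
The bracket in $Q$ is analytic in $\omega$ and equals $\|R\|_{L^2}^2$ at $\omega=1$. Hence $Q'>0$ and $M/Q=1+O(\kappa^2)$, which proves condition (iii).

Finally $\bmu=\kappa^{-1}\int y\times\re(f^\dagger\bsig h)\,\dd y$. At $\omega=1$ we have $\re(f^\dagger\bsig h)=\frac14\nabla(R^2)\times\hat e_3$, and the integral equals $\frac12\|R\|_{L^2}^2\,\hat e_3$. So $\mu=\frac12Q(1+O(\kappa^2))$. Since $S=Q/2$, formula (\ref{gfac}) gives $g=2+O(\kappa^2)$.
\end{proof}

\subsection{Scalar rest states}

For any rest state of (\ref{KG}), stationarity of $\mathcal S_\omega$ under dilations gives
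\begin{equation}\label{Poh}
M=\omega Q+\tfrac23\|\nabla\phi\|_{L^2}^2>0 .
\end{equation}

\begin{example}[unstable ground states]
Let $W(s)=s-s^2$ and $\phi(y)=\kappa R(\kappa y)$. Then $Q=2\omega\kappa^{-1}\|R\|_{L^2}^2$, so $Q'>0$. By (\ref{Lpm}) and (\ref{Poh}), $\phi$ is nondegenerate for every $0<\omega<1$. All these states are unstable \cite{SS}, so methods based on orbital stability do not apply to them. By Theorem \ref{Tmain} they can nevertheless be carried along every Lorentz trajectory in an analytic field, with an error $O(\eps^2)$ in the equation of motion.
\end{example}

\begin{example}[spinning scalar waves]
If a rest state of (\ref{KG}) has $j\ne0$, then $\mu=j\|\phi\|_{L^2}^2=S/(2\omega)$. By (\ref{gfac}) and (\ref{Poh}),
\[
g=\frac M{\omega Q}=1+\frac{2\|\nabla\phi\|_{L^2}^2}{3\omega Q}>1 .
\]
Whenever such a state is nondegenerate, its axis precesses according to (\ref{BMT}) with this factor, which exceeds the value $g=1$ of a slowly rotating body with equal distributions of charge and mass.
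\end{example}

\end{document}
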